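\documentclass[a4paper,11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,scale={0.75,0.78}]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PR}{\mathbb P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\bs}{\bar\sigma}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\newcommand{\heading}[1]{\medskip\noindent{\bf\textit{#1}}}

\title{Optimal density estimates for a hypoelliptic chain\\ of differential equations}
\author{Claude}
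\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract:}
We consider a chain of $n$ differential equations in $\R^d$ in which noise enters through the first equation. The coefficients may grow linearly, and a weak H\"ormander condition is assumed at the initial point only. We bound the density and all its derivatives from above, and the density from below, on the whole space. The leading term in each exponent is exactly the cost $I$ of the associated control problem. The upper bound contains a power of $1+I$ and a factor $e^{C\sqrt{tI}}$, and we show that both are optimal. A lower bound of the form $e^{-CI}$ is false in general: the correction must be doubly exponential in $\sqrt{tI}$, as it is in our estimate. We also obtain log-normal bounds without structural assumptions, and a complete short-time expansion.

\smallskip
\noindent{\small{\em AMS 2020 Classification\/}: 60H10, 60J60, 35K08, 35H10}

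\section{Introduction}

Let $W$ be a Brownian motion in $\R^d$. This paper concerns the law of the process $X=(X^1,\dots,X^n)$, with values in $(\R^d)^n$, which starts from a fixed point $\xi$ and solves on $[0,T]$
\begin{equation}\label{system}
\begin{split}
dX^1_t&=B_1(t,X^1_t,\dots,X^n_t)\,dt+\sigma(t,X^1_t,\dots,X^n_t)\circ dW_t,\\
dX^j_t&=B_j(t,X^{j-1}_t,\dots,X^n_t)\,dt,\qquad j=2,\dots,n.
\end{split}
\end{equation}
Randomness reaches $X^j$ after $j-1$ integrations, so this component fluctuates on the scale $t^{j-1/2}$.

Pigato \cite[Theorem 2.1]{Pigato} bounded the density $p_t(\xi,y)$ of $X_t$ and all its derivatives under a weak H\"ormander condition at $(0,\xi)$ alone. The decay he obtains is polynomial for coefficients of linear growth, Gaussian for bounded $\sigma$, and log-normal when the first equation is multiplicative. These bounds are functions of a rescaled Euclidean distance, with unspecified constants in the exponents. They cannot be matched from below, since the density may vanish on an open set.

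We replace that distance by the least energy $I=I_t(y)$ of a control which steers \eqref{system} from $\xi$ to $y$ in time $t$. Under the weakest set of assumptions in \cite{Pigato} we prove that, for all $t\in(0,T]$ and all $y$,
\begin{equation}\label{intro}
\exp\big(-I-Ce^{C\sqrt{tI}}\big)\ \le\ t^{n^2d/2}\,p_t(\xi,y)\ \le\ C(1+I)^{nd/2}\exp\big(-I+C\sqrt{tI}\big).
\end{equation}
There is a corresponding upper bound for every derivative. Explicit examples show that none of the three corrections to $e^{-I}$ in \eqref{intro} can be improved, apart from the value of $C$. In particular, the natural guess that $t^{n^2d/2}p_t\ge e^{-CI}/C$ is false.

\heading{Density estimates and control problems.}
General upper bounds under H\"ormander conditions go back to Kusuoka and Stroock \cite{KS}. For \eqref{system}, Delarue and Menozzi \cite{DM} proved two-sided multi-scale Gaussian bounds when $\sigma$ is bounded and the H\"ormander condition is uniform. See \cite{CMPZ} for gradient bounds when $n=2$. These papers need far less regularity than we do, but the two sides of their estimates have different constants in the exponent. This is also the case for the models with restricted support in \cite{CMP}, and for the Geman--Yor processes in \cite{CPR}, where the cost is evaluated at shifted points.

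For the Black--Scholes Asian model, Pagliarani and Polidoro \cite{PP} obtain the exact constant in the exponent, conditionally on inequalities which they check numerically. Ren, Yang and Zhang \cite{RYZ} prove logarithmic short-time limits for kinetic equations with additive noise and singular drift. For symmetric elliptic operators in dimension $N$, upper bounds with the exact exponent hold with the factor $(1+I)^{N/2}$ by Davies and Pang \cite{DP}, and with $(1+I)^{(N-1)/2}$ by Sikora \cite{Sikora}. We know of no earlier global estimate of this precision for \eqref{system}.

\heading{Methods.}
The proofs do not use Malliavin calculus. On a short initial time interval we construct a parametrix with phase $I$, following Minakshisundaram and Pleijel \cite{MP}. For degenerate diffusions, such constructions appear in \cite{Kolokoltsov,AHK,PP}. After that interval no non-degeneracy is used.

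The upper bound is propagated by a weighted energy inequality in the manner of Aronson \cite{Aronson} and Davies \cite{Davies}. The weight is the value function, as in \cite{CPR}, and derivatives are commuted through the degenerate equation as in \cite{OR}. What turns this into a sharp pointwise estimate is that, for \eqref{system}, \emph{every} control is a regular point of the endpoint map, with explicit bounds. The lower bound is propagated along an optimal path by a quantitative version of the support theorem \cite{SV}, which we prove with an adapted Girsanov shift in the spirit of \cite{MS}.

\heading{Content of the paper.}
Section \ref{sec:setting} contains the assumptions, the results and some comments. The upper bounds are proved in Section \ref{sec:upper}, the expansion in Section \ref{sec:short} and the lower bound in Section \ref{sec:lower}. Section \ref{sec:opt} contains the examples. The appendix proves a lemma needed for the lower bound.

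\section{Setting and results}\label{sec:setting}

Put $N=nd$ and write \eqref{system} as $dX_t=B(t,X_t)dt+\bs(t,X_t)\circ dW_t$. Here $\bs$ is the $N\times d$ matrix with first block $\sigma$ and all other blocks zero, and its columns are $\bs^i$. We write $Jf$ for the Jacobian in space, $J_{x_j}f$ for the Jacobian in the block $x_j\in\R^d$, and $\lambda_*$ for the smallest singular value. A multi-index is a finite, possibly empty, sequence $\alpha$ in $\{1,\dots,N\}$, of length $|\alpha|$. Its degree $g(\alpha)$ is obtained by counting $2j-1$ for each entry that lies in the $j$-th block.

\heading{Assumptions on the coefficients.}
Throughout, $B$ and $\sigma$ are smooth on $[0,T]\times\R^N$.
\begin{itemize}
\item[$(H_1)$] $\lambda_*\big(J_{x_{n-1}}B_n\cdots J_{x_1}B_2\,\sigma(0,\xi)\big)\ge\lambda>0$.
\item[$(H_2)$] There are constants $\kappa_0,\kappa_1,\dots$ such that $|\partial_x^\alpha B|+|\partial_x^\alpha\sigma|\le\kappa_{|\alpha|}$ for $|\alpha|\ge1$, and for $t\le T$
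\[
|B(t,\xi)|+|\sigma(t,\xi)|\le\kappa_0,\qquad |JB(t,\xi)-JB(0,\xi)|+|\sigma(t,\xi)-\sigma(0,\xi)|\le\kappa_0t .
\]
\end{itemize}
For the lower bound only, we add:
\begin{itemize}
\item[$(H_3)$] $|\partial_t\sigma(t,\xi)|+|\partial_tJ\bs^i(t,x)|\le\kappa'$ for all $t,x,i$.
\end{itemize}
Every system covered by \cite[Theorem 2.1]{Pigato} satisfies these three conditions. The It\^o coefficients are locally Lipschitz and of linear growth, so $X$ is well defined. We call $n,d,T,\lambda,(\kappa_m)_m$ the \emph{data}. Positive constants $C,c$ may change from line to line. They depend only on the data, on the orders of differentiation or expansion involved, and on $\kappa'$ where $(H_3)$ is assumed.

We use the following notation.
\begin{itemize}
\item[$(D_1)$] $D_t$ is the block-diagonal matrix with blocks $t^{j-1}\Id_d$, and $\cT_t=\sqrt t\,D_t$.
\item[$(D_2)$] For $h\in L^2([0,t];\R^d)$, let $\phi^h$ solve $\dot\phi_s=B(s,\phi_s)+\bs(s,\phi_s)h_s$, $\phi_0=\xi$. We set $\theta=\phi^0$ and
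\[
I_t(y)=\inf\Big\{\frac12\int_0^t|h_s|^2ds:\ \phi^h_t=y\Big\}\in[0,\infty],\qquad S_t(z)=t\,I_t(\theta_t+D_tz).
\]
\item[$(D_3)$] $K$ is the matrix whose only non-zero blocks are $K_{j,j-1}=J_{x_{j-1}}B_j(0,\xi)$. With $\bs_0=\bs(0,\xi)$, we set $\Gamma=\int_0^1e^{sK}\bs_0\bs_0^Te^{sK^T}ds$.
\end{itemize}
The $j$-th block of $e^{sK}\bs_0$ is $\frac{s^{j-1}}{(j-1)!}J_{x_{j-1}}B_j\cdots J_{x_1}B_2\,\sigma(0,\xi)$. Hence $\Gamma$ is the matrix $AQA^T$ of \cite{Pigato}, and $\Gamma\ge c\Id$.

\begin{theorem}\label{main}
Assume $(H_1)$ and $(H_2)$. For $t\in(0,T]$, $X_t$ has a smooth density $p_t(\xi,\cdot)$. Let $y\in\R^N$ and $I=I_t(y)$.

\noindent(i) For every multi-index $\alpha$,
\begin{equation}\label{upper}
|\partial_y^\alpha p_t(\xi,y)|\le\frac{C_\alpha\,(1+I)^{(N+|\alpha|)/2}}{t^{(g(\alpha)+n^2d)/2}}\,\exp\big(-I+C_\alpha\sqrt{tI}\big).
\end{equation}
(ii) If $(H_3)$ also holds, then
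\begin{equation}\label{lower}
p_t(\xi,y)\ge\frac1{t^{n^2d/2}}\,\exp\big(-I-Ce^{C\sqrt{tI}}\big).
\end{equation}
Both right-hand sides are read as $0$ when $I=\infty$.
\end{theorem}

\begin{theorem}\label{opt}
(i) For no $n,d,\alpha$ does \eqref{upper} hold with a smaller power of $1+I$ and a constant depending only on $\alpha$ and the data.

\noindent(ii) For all $n,d$ there is an autonomous system satisfying $(H_1)$--$(H_3)$, and there are points $y$ with $I=I_1(y)$ finite and arbitrarily large, such that $p_1(\xi,y)\ge c\exp(-I+\sqrt{2I})$.

\noindent(iii) For all $n\ge1$ and $d\ge2$ there is an autonomous system satisfying $(H_1)$--$(H_3)$ with the following property. For every $t\in(0,1]$ and every integer $m\ge1/t$ there is a point $y$ such that
\[
\big|\sqrt{2tI_t(y)}-4\log m\big|\le1\qquad\text{and}\qquad p_t(\xi,y)\le Ce^{-cm}.
\]
\end{theorem}

In the next two statements $\bar y=\cT_t^{-1}(y-\theta_t)$.

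\begin{corollary}\label{cor}
Assume $(H_1)$ and $(H_2)$.

\noindent(i) Suppose that $|\sigma(t,x)|\le\kappa(1+|x-\xi|)^\beta$ with $\beta\in[0,1]$, which is automatic for $\beta=1$. Put $F_\beta(r)=\int_0^r(1+u)^{-\beta}du$. Then, with constants depending also on $\kappa$,
\[
|\partial_y^\alpha p_t(\xi,y)|\le\frac{C_\alpha}{t^{(g(\alpha)+n^2d)/2}}\exp\Big(-\frac{F_\beta(\sqrt t\,|\bar y|)^2}{Ct}\Big),
\]
where $C$ does not depend on $\alpha$.

\noindent(ii) Under $(H_3)$ there is $c>0$ such that, if $t\le1\wedge T$ and $tI_t(y)\le c\log^2(1/t)$, then
\[
\big|\log\big(t^{n^2d/2}p_t(\xi,y)\big)+I_t(y)\big|\le C\big(1+\sqrt{I_t(y)}\big).
\]
\end{corollary}

When $t$ and $tI$ are small, all the corrections disappear.

\begin{theorem}\label{expansion}
Assume $(H_1)$ and $(H_2)$. There are $t_0,c_0>0$ and functions $a_j(t,z)$ with the following properties for $t\le t_0$. The set $\{S_t\le c_0\}$ contains a ball $\{|z|\le c\}$. On this set $S_t$ and each $a_j(t,\cdot)$ are bounded with all their derivatives, uniformly in $t$, and for all $\alpha$ and $\ell$
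\begin{equation}\label{exp}
\Big|\partial_z^\alpha\Big(t^{n^2d/2}e^{S_t(z)/t}p_t(\xi,\theta_t+D_tz)-\sum_{j=0}^\ell t^ja_j(t,z)\Big)\Big|\le C_{\alpha,\ell}\,t^{\ell+1}.
\end{equation}
Moreover, for $|\bar y|\le c/\sqrt t$,
\begin{equation}\label{clt}
t^{n^2d/2}p_t(\xi,y)=\frac{\exp\big(-\frac12\langle\Gamma^{-1}\bar y,\bar y\rangle+O(\sqrt t\,(1+|\bar y|^3))\big)}{\sqrt{(2\pi)^N\det\Gamma}} .
\end{equation}
\end{theorem}

\subsection{Comments and comparisons}

Corollary \ref{cor}(i) with $\beta=0$ is the Gaussian bound of \cite[Theorem 2.1]{Pigato}. Since $F_1(r)=\log(1+r)$, the case $\beta=1$ gives log-normal decay for all coefficients of linear growth, with no multiplicative structure. This implies the polynomial bound of \cite{Pigato}, because $t^{-1/2}\log(1+\sqrt t\,r)$ decreases in $t$. The log-normal bound in \cite{Pigato} is written with $\log(\sqrt t|\bar y|)$ and should be read as a tail estimate, as the density is positive at $\bar y=0$. Formula \eqref{clt} extends the Gaussian approximation of \cite[Theorem 2.2]{Pigato} from bounded $\bar y$ to $|\bar y|=o(t^{-1/6})$.

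Under $(H_1)$--$(H_3)$, Theorem \ref{main} shows that $p_t(\xi,y)>0$ exactly when $y$ is reachable. It is thus a quantitative form, for \eqref{system}, of the positivity criterion of Ben Arous and L\'eandre \cite{BL}. Corollary \ref{cor}(ii) is a uniform Varadhan formula, and its range is optimal up to the value of $c$. Indeed, Theorem \ref{opt}(iii) with $m=\lceil t^{-2}\rceil$ gives points where $tI\sim32\log^2(1/t)$ and $-\log(t^{n^2d/2}p_t)/I\to\infty$.

For the Asian model $dX^1=X^1dW$, $dX^2=X^1dt$, the cost used in \cite{PP} corresponds to shifting our control by a constant. This changes $I$ by $O(t+\sqrt{tI})$. So \eqref{upper} gives the upper half of their Varadhan formula unconditionally, and Corollary \ref{cor}(ii) gives both halves in the stated range.

Theorem \ref{opt} has two limitations. Part (iii) says nothing about $d=1$. The coefficients in part (i) vary on the time scale $t$ away from $\xi$, as $(H_2)$ allows. We do not know the best power of $1+I$ if $C_\alpha$ may also depend on global bounds for the time derivatives; compare \cite{Sikora}.

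\section{Upper bounds for the heat kernel and its derivatives}\label{sec:upper}

Fix $t\in(0,T]$. We use the variables $(s,z)\in[0,1]\times\R^N$ for the space-time point $(ts,\theta_{ts}+D_tz)$. In these variables the coefficients become
\[
b(s,z)=tD_t^{-1}\big[B(ts,\theta_{ts}+D_tz)-B(ts,\theta_{ts})\big],\qquad V(s,z)=\bs(ts,\theta_{ts}+D_tz).
\]
The columns $V_i$ of $V$ are also regarded as first order operators. Differentiating the block $b_j$ in $z_l$ produces the factor $t^{l-j+1}$, and gives $0$ if $l<j-1$. Further derivatives produce non-negative powers of $t$. Since $|\theta_r-\xi|\le Cr$, we have, uniformly in $t$,
\begin{gather}
b(s,0)=0,\qquad |V(s,0)|\le C,\qquad |\partial_z^\alpha b|+|\partial_z^\alpha V|\le C_\alpha\quad(|\alpha|\ge1),\label{coef}\\
Jb(s,0)=K+O(t),\qquad V(s,0)=\bs_0+O(t).\label{lin}
\end{gather}

For $k\in H=L^2([0,1];\R^d)$, let $\Psi^k_{r,s}$ be the flow of $\dot\varphi=b(s,\varphi)+V(s,\varphi)k_s$ from time $r$ to time $s$. Put $\varphi_s=\Psi^k_{0,s}(0)$ and $\Phi_t(k)=\varphi_1$. If $k_s=th_{ts}$, then $\phi^h_{ts}=\theta_{ts}+D_t\varphi_s$. Therefore
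\[
S_t(z)=\inf\{\tfrac12\|k\|^2:\ \Phi_t(k)=z\}.
\]
For $\tau\in(0,1]$, the scales $t$ and $\tau t$ are related by
\begin{equation}\label{scale}
\varphi_\tau=D_\tau\Phi_{\tau t}(k^\tau),\qquad\text{where } k^\tau_s=\tau k_{\tau s},\quad \|k^\tau\|^2=\tau\int_0^\tau|k_s|^2ds .
\end{equation}

\begin{lemma}\label{endpoint}
The map $\Phi_t:H\to\R^N$ is smooth and weakly sequentially continuous. Let $\|k\|\le R$. Then the path $\varphi$, each derivative of $\Phi_t$ at $k$, and each space derivative of positive order of $\Psi^k_{r,s}$ and of its inverse are bounded by $Ce^{CR}$. Moreover,
\begin{equation}\label{submersion}
\Phi_t'(k)\Phi_t'(k)^*\ge ce^{-CR}\Id,\qquad\qquad \Phi_t'(0)\Phi_t'(0)^*=\Gamma+O(t).
\end{equation}
\end{lemma}

\begin{proof}
We have $\int_0^1(1+|k_s|)ds\le1+R$. So \eqref{coef} and Gronwall's lemma bound $\varphi$, $J\Psi$ and $(J\Psi)^{-1}$. Every further derivative, in the initial point or in $k$, solves the linearized equation with a forcing term polynomial in derivatives of lower order. The bounds follow by induction. Weak continuity follows from the Arzel\`a--Ascoli theorem, since the equation is affine in $k$. The first derivative is
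\begin{equation}\label{dphi}
\Phi_t'(k)v=\int_0^1J\Psi^k_{s,1}(\varphi_s)V(s,\varphi_s)v_s\,ds .
\end{equation}
With \eqref{lin}, this gives the second part of \eqref{submersion}.

By the bound on $\Phi_t''$, there are $t_*\in(0,T]$ and $r_*\in(0,1]$ such that $\Phi_t'(k)\Phi_t'(k)^*\ge\Gamma/2$ whenever $t\le t_*$ and $\|k\|\le r_*$. For general $t$ and $k$, take $\tau=\min\{t_*/T,\ r_*^2/(1+R)^2\}$. Then this inequality applies to $\Phi_{\tau t}$ at $k^\tau$. By \eqref{scale},
\[
\Phi_t(k)=\Psi^k_{\tau,1}\big(D_\tau\Phi_{\tau t}(k^\tau)\big).
\]
Variations of $k$ supported in $[0,\tau]$ do not change $\Psi^k_{\tau,1}$. Using only these, we see that the image of the unit ball under $\Phi_t'(k)$ contains a centred ball of radius $c\tau^{n-1/2}e^{-CR}$. This proves the first part of \eqref{submersion}.
\end{proof}

We write $L_i=\bs^i\cdot\nabla_x$.

\begin{lemma}\label{cost}
(1) If $S_t(z)<\infty$, the infimum is attained. A minimizer with $\|k\|\le R$ has the form $k=\Phi_t'(k)^*\pi$ with $|\pi|\le Ce^{CR}\|k\|$. It is continuous in $s$, and $\sup_s|k_s|\le Ce^{CR}$.

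\noindent(2) For $R\ge0$, the function $\sqrt{2S_t}\wedge R$ is Lipschitz on $\R^N$ with constant $C_1e^{C_1R}$, where $C_1$ depends only on the data.

\noindent(3) For $E\in[0,\infty)$, the function $\psi(t,x)=I_t(x)\wedge E$ is locally Lipschitz on $(0,T]\times\R^N$, and almost everywhere
\begin{equation}\label{HJ}
\partial_t\psi+B\cdot\nabla\psi+\frac12\sum_i(L_i\psi)^2\le0 .
\end{equation}
\end{lemma}

\begin{proof}
(1) Existence follows from weak continuity. The rest follows from the Lagrange multiplier rule, \eqref{submersion} and \eqref{dphi}.

(2) On $\{\|k\|\le R+1\}$ the right inverse $\Pi(k)=\Phi_t'^*(\Phi_t'\Phi_t'^*)^{-1}$ has norm at most $M=C_1e^{C_1R}$. Suppose that $\sqrt{2S_t(z)}<R$ and $|z'-z|\le1/M$. Starting from a minimizer for $z$, follow the vector field $k\mapsto\Pi(k)(z'-z)$ on $H$ for unit time. The control moves by at most $M|z'-z|$, and its image under $\Phi_t$ moves from $z$ to $z'$. Hence
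\[
\sqrt{2S_t(z')}\wedge R\le\sqrt{2S_t(z)}\wedge R+M|z'-z| .
\]
This also holds trivially if $\sqrt{2S_t(z)}\ge R$. Subdividing a segment removes the restriction on $|z'-z|$.

(3) By (2), $\psi$ is Lipschitz in $x$, locally uniformly in $t>0$. Let $t<t'$ and $x$ range in compact sets. Following the zero control from $(t,x)$ gives $x'$ with $|x'-x|=O(t'-t)$ and $\psi(t',x')\le\psi(t,x)$. If $\psi(t',x)<E$, follow an optimal path backwards from $(t',x)$. Its control is bounded by (1), so we get $x''$ with $|x''-x|=O(t'-t)$ and $\psi(t,x'')\le\psi(t',x)$. If $\psi(t',x)=E$, take $x''=x$. Thus $\psi$ is locally Lipschitz.

Finally, let $x_\ve$ be reached from $(t,x)$ in time $\ve$ with a constant control $v$. Then $\psi(t+\ve,x_\ve)\le\psi(t,x)+\ve|v|^2/2$. At a point of differentiability, let $\ve\to0$ and choose $v_i=L_i\psi$.
\end{proof}

\begin{lemma}\label{local}
There are $t_0\in(0,T]$ and $c_0\in(0,1)$ such that the following holds on
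\[
\cO=\{(t,x):\ 0<t\le t_0,\ tI_t(x)<4c_0\},\qquad x=\theta_t+D_tz .
\]
The minimizer $k_t(z)\in H$ is unique and smooth in $(t,z)$. Its $z$-derivatives are bounded uniformly in $t$, and
\begin{equation}\label{taylor}
S_t(z)=\tfrac12\langle\Gamma^{-1}z,z\rangle+O(t|z|^2+|z|^3),\qquad |z|+|\nabla S_t(z)|\le C\sqrt{S_t(z)} .
\end{equation}
The function $I$ satisfies \eqref{HJ} with equality. The optimal path $(s,\gamma_s)_{0<s\le t}$ ending at $(t,x)$ stays in $\cO$ and is an integral curve of
\[
\cD=\partial_t+B\cdot\nabla+\sum_i(L_iI)L_i .
\]
\end{lemma}

\begin{proof}
Consider the map $(k,\pi)\mapsto(k-\Phi_t'(k)^*\pi,\Phi_t(k))$ on $H\times\R^N$. It fixes the origin, where its derivative is $(v,\pi)\mapsto(v-\Phi_t'(0)^*\pi,\Phi_t'(0)v)$. By Lemma \ref{endpoint}, this derivative has a bounded inverse and all derivatives of the map are bounded on the unit ball, uniformly in $t$. So the map is invertible between neighbourhoods of the origin of fixed size, with uniform bounds on the derivatives of the inverse. The inverse is also smooth in $t>0$.

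If $c_0$ is small, Lemma \ref{cost}(1) places every minimizer and its multiplier in that neighbourhood. Hence $(k,\pi)$ is the preimage of $(0,z)$. In particular
\[
k_t(z)=\Phi_t'(0)^*\big(\Phi_t'(0)\Phi_t'(0)^*\big)^{-1}z+O(|z|^2).
\]
Now \eqref{taylor} follows from $S_t=\|k_t\|^2/2$, $z=\Phi_t(k_t)$ and \eqref{submersion}.

Restrictions of optimal paths are optimal, so $I_s(\gamma_s)=\frac12\int_0^s|h|^2$, where $h$ is the optimal control. Thus the path stays in $\cO$. Differentiating in $s$ gives, along the path,
\[
\partial_sI+B\cdot\nabla I+\frac12\sum_i(L_iI)^2=\frac12\sum_i(h^i-L_iI)^2 .
\]
By \eqref{HJ}, both sides vanish.
\end{proof}

The forward Kolmogorov operator is $\cL^*=\cA-B\cdot\nabla-\dv B$, where $\cA=\frac12\sum_i(L_i+\dv\bs^i)^2$. Call a smooth function $f$ on $\cO$ \emph{tame} if $z\mapsto f(t,\theta_t+D_tz)$ and each of its derivatives are bounded uniformly in $t$. Tame functions form an algebra which contains $tI$, the coefficients and their space derivatives. It is stable under $L_i$, because $L_i$ differentiates only in the first block, which is not rescaled.

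\begin{lemma}\label{parametrix}
Let $\eta$ be smooth, with $\eta=1$ on $[0,2c_0]$ and $\eta=0$ on $[3c_0,\infty)$. There are tame functions $a_j$, with
\begin{equation}\label{a0}
a_0=\big((2\pi)^N\det\Gamma\big)^{-1/2}e^{O(t+|z|)},
\end{equation}
such that, for every $\ell$, the functions
\[
q_t=\eta(tI)\,t^{-n^2d/2}e^{-I}\sum_{j=0}^\ell t^ja_j,\qquad f_t=(\partial_t-\cL^*)q_t\qquad(t\le t_0)
\]
have the following properties. As $t\downarrow0$, $q_t\,dx$ converges weakly to the Dirac mass at $\xi$. If $tE\le c_0$, then
\begin{equation}\label{error}
e^{I_t\wedge E}\,|\partial_x^\alpha f_t|\le Ct^{\ell-n^2d/2-n|\alpha|}.
\end{equation}
\end{lemma}

\begin{proof}
Since $I$ satisfies \eqref{HJ} with equality, expanding the squares in $\cA$ gives
\begin{equation}\label{conj}
e^I(\partial_t-\cL^*)(e^{-I}u)=\cD u+\frac{n^2d/2+\mu}{t}\,u-\cA u,
\end{equation}
with the tame function
\[
\mu=\sum_i\Big(\frac12L_i^2(tI)+(\dv\bs^i)L_i(tI)\Big)+t\dv B-\frac{n^2d}2 .
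\]
The matrix $\Gamma_r=\int_0^re^{sK}\bs_0\bs_0^Te^{sK^T}ds$ equals $\cT_r\Gamma\cT_r$ and solves $\dot\Gamma_r=K\Gamma_r+\Gamma_rK^T+\bs_0\bs_0^T$. Differentiating $\log\det\Gamma_r$ at $r=1$ and using $\tr K=0$, we find $\tr(\bs_0^T\Gamma^{-1}\bs_0)=n^2d$. By \eqref{taylor}, $\mu=O(t)$ at $z=0$. The sections of $\cO$ contain a fixed ball in $z$, by Lemma \ref{cost}(2). Hence $\mu=O(t+|z|)$ on $\cO$.

With $\gamma$ the optimal path to $(t,x)$, define
\begin{align*}
a_0(t,x)&=\big((2\pi)^N\det\Gamma\big)^{-1/2}\exp\Big(-\int_0^1\mu(\tau t,\gamma_{\tau t})\frac{d\tau}\tau\Big),\\
a_j(t,x)&=a_0(t,x)\int_0^1\frac{\cA a_{j-1}}{a_0}(\tau t,\gamma_{\tau t})\,\tau^{j-1}d\tau,\qquad j\ge1 .
\end{align*}
By \eqref{scale}, the rescaled coordinate of $(\tau t,\gamma_{\tau t})$ is $\Phi_{\tau t}(k_t(z)^\tau)$. It is $O(\sqrt\tau|z|)$, and all its $z$-derivatives are $O(\sqrt\tau)$. So, inductively, the integrals converge with all their $z$-derivatives, uniformly in $t$, and \eqref{a0} holds.

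To see that the $a_j$ are jointly smooth in $(t,x)$, write each integral in the variable $s=\tau t$ and split it at a fixed $s_0<t$. The first part is a smooth function of $\gamma_{s_0}$. The second is an integral along the flow of the smooth field $\cD$. Thus the $a_j$ are tame.

By construction, $\cD a_0=-\mu a_0/t$ and $a_0\cD(t^ja_j/a_0)=t^{j-1}\cA a_{j-1}$. Therefore the sum in \eqref{conj} telescopes, and
\[
f_t=t^{-n^2d/2}e^{-I}\big(-t^\ell\eta(tI)\cA a_\ell+t^{-1}\tilde f\,\big).
\]
Here $\tilde f$ collects the terms with derivatives of $\eta$. It is tame and supported in $\{2c_0\le tI\le3c_0\}$, where $e^{I\wedge E-I}\le e^{-c_0/t}$. Each derivative in $x$ costs at most a factor $Ct^{-n}$, and \eqref{error} follows.

Finally, substitute $x=\theta_t+\cT_t\bar y$, which has Jacobian $t^{n^2d/2}$. By \eqref{taylor} and \eqref{a0}, $t^{n^2d/2}q_t$ is dominated by $Ce^{-c|\bar y|^2}$ and converges to the centred Gaussian density with covariance $\Gamma$. This gives the weak convergence.
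\end{proof}

\begin{remark}\label{reduction}
We shall prove \eqref{upper} with $I$ replaced by any finite $E\in[0,I_t(y)]$. For $I_t(y)=\infty$, one then lets $E\to\infty$.

In proving this statement, \eqref{lower} and \eqref{exp}, \emph{we may assume that $\sigma$ has compact support}. Indeed, multiply $\sigma$ by $\chi((x-\xi)/\rho)$, where $\chi\in C_c^\infty$ equals $1$ near $0$. Since $\sigma$ grows at most linearly, and so does $\partial_t\sigma$ under $(H_3)$, the assumptions hold with constants independent of $\rho\ge1$. Controlled paths with $t\int_0^t|h|^2$ bounded stay in a fixed ball. So $I\wedge E$, $\cO$ and the $a_j$ are unchanged for large $\rho$. As $\rho\to\infty$ the laws converge weakly. By the case $E=0$ and the Arzel\`a--Ascoli theorem, the densities converge locally uniformly with all their derivatives, and the estimates pass to the limit.
\end{remark}

We make this assumption in the rest of the proofs of Theorems \ref{main} and \ref{expansion}. The It\^o coefficients then have bounded derivatives of all positive orders, so both Kolmogorov equations preserve smoothness; see for instance \cite{Kunita}. Outside the support of $\sigma$ the process follows $\dot x=B$, so paths issued from a bounded set remain in a deterministic bounded set. Let $P^*_{r,t}$ be the action of the transition kernel on signed measures. For $w\in C_c^\infty$, the function $P^*_{r,\cdot}w$ is thus a smooth, compactly supported solution of the forward equation. In the variables $(s,z)$ this equation is
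\begin{equation}\label{FP}
\partial_sw=\frac t2\sum_i(V_i+\delta_i)^2w-b\cdot\nabla w-\delta_0w,\qquad \delta_i=\dv V_i,\quad\delta_0=\dv b .
\end{equation}
For fixed $t$ and $E$, and for $0<r\le t$, put $R=\sqrt{2tE}$, $\psi=I\wedge E$ and
\[
\|w\|_{m,r}^2=\sum_{|\alpha|\le m}\int\big|\partial_z^\alpha[w(\theta_r+D_tz)]\big|^2e^{2\psi(r,\theta_r+D_tz)}dz .
\]

\begin{lemma}\label{energy}
For $w\in C_c^\infty(\R^N)$ and $0<r\le t$, we have $\|P^*_{r,t}w\|_{m,t}\le C_me^{C_mR}\|w\|_{m,r}$.
\end{lemma}

\begin{proof}
We work in the variables $(s,z)$, with $r/t\le s\le1$. There \eqref{HJ} reads
\begin{equation}\label{HJ2}
\partial_s\psi+b\cdot\nabla\psi+\frac t2\sum_i(V_i\psi)^2\le0 .
\end{equation}
Let $U$ be the vector of the $z$-derivatives of order at most $m$ of the solution. The commutator of $\partial^\alpha$ with $V_i+\delta_i$ has order at most $|\alpha|$, and its coefficients involve only derivatives of $V_i$ of positive order. The same is true for $b$. Hence
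\[
\partial_sU=\frac t2\sum_i(V_i+A_i)^2U-b\cdot\nabla U-A_0U,
\]
with smooth matrix functions $A_0,\dots,A_d$, which are bounded by \eqref{coef}.

Let $\nu\in[0,1)$, $Y_i=(V_i+A_i)U$ and $\mathcal E(s)=\int|U|^2e^{2\nu\psi}dz$. One integration by parts gives
\begin{align*}
\int\langle(V_i+A_i)Y_i,U\rangle e^{2\nu\psi}
&=\int\big\langle Y_i,\,-Y_i+(A_i+A_i^T-\delta_i-2\nu V_i\psi)U\big\rangle e^{2\nu\psi}\\
&\le\int(\nu|V_i\psi|+C)^2|U|^2e^{2\nu\psi}.
\end{align*}
By convexity, $(\nu a+C)^2\le\nu a^2+C^2/(1-\nu)$. Integrating the drift term by parts as well, we get
\[
\mathcal E'\le\int\Big[2\nu(\partial_s\psi+b\cdot\nabla\psi)+\nu t\sum_i(V_i\psi)^2+C+\frac{Ct}{1-\nu}\Big]|U|^2e^{2\nu\psi}\le C\Big(1+\frac t{1-\nu}\Big)\mathcal E,
\]
where the last step uses \eqref{HJ2}. Since $0\le\psi\le E$, Gronwall's lemma yields
\[
\|P^*_{r,t}w\|_{m,t}\le\exp\Big((1-\nu)E+C+\frac{Ct}{1-\nu}\Big)\|w\|_{m,r}.
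\]
Choose $1-\nu=\sqrt{t/(t+E)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i)]
Let $0<t_1\le t\wedge t_0$ satisfy $t_1E\le c_0$. For $\zeta\in C_c^\infty$ put $v_r(x)=\E[\zeta(X_t)\,|\,X_r=x]$. The backward equation gives $\frac d{dr}\int q_rv_r=\int f_rv_r$, and $\int q_rv_r\to\E\zeta(X_t)$ as $r\downarrow0$. Therefore the law $p_t$ of $X_t$ satisfies
\[
p_t=P^*_{t_1,t}q_{t_1}-\int_0^{t_1}P^*_{r,t}f_r\,dr .
\]
The functions $z\mapsto f_r(\theta_r+D_tz)$ are supported in a fixed ball. So, if $\ell\ge n^2d/2+nm$, Lemma \ref{energy} and \eqref{error} give
\begin{equation}\label{duhamel}
\|p_t-P^*_{t_1,t}q_{t_1}\|_{m,t}\le Ce^{CR}\,t^{\ell-n^2d/2-nm}.
\end{equation}
In particular $p_t$ belongs to every Sobolev space $H^m$, and is smooth.

Now choose
\begin{equation}\label{tau}
t_1=\tau t,\qquad \tau=\min\Big\{\frac{t_0}T,\ \frac{c_0}{2+2tE}\Big\}.
\end{equation}
Every fixed power of $1/\tau$ is at most $Ce^{CR}$. Write $I'=S_{t_1}(z')/t_1$, where $z'=D_\tau^{-1}z$ is the rescaled coordinate at time $t_1$. By \eqref{taylor}, the first derivatives of $I'$ in $z'$ are $O(\sqrt{I'/t_1})$. The higher ones are $O(1/t_1)$. Hence
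\[
|\partial^\alpha_{z'}q_{t_1}|\le Ct_1^{-n^2d/2}\Big(\frac{1+I'}{t_1}\Big)^{|\alpha|/2}e^{-I'}.
\]
Again by \eqref{taylor}, the part of the support where $I'\le a$ has measure at most $C(t_1a)^{N/2}$ in $z'$. Sum the contributions of $\{I'\le E+1\}$ and of the shells $\{E+j<I'\le E+j+1\}$, $j\ge1$. This gives
\[
\|q_{t_1}\|_{m,t_1}\le Ce^{CR}\,t^{-n^2d/2}\big(t(1+E)\big)^{N/4}\Big(\frac{1+E}t\Big)^{m/2}.
\]
By Lemma \ref{energy}, and by \eqref{duhamel} with $\ell$ large, $\|p_t\|_{m,t}$ satisfies the same bound.

Let $y=\theta_t+D_tz$ satisfy $I_t(y)\ge E$. At time $t$ we have $\psi=(\sqrt{2S_t}\wedge R)^2/2t$. By Lemma \ref{cost}(2), this function has Lipschitz constant $C_1Re^{C_1R}/t$ in $z$. So $\psi\ge E-\sqrt2\,C_1$ on the ball with centre $z$ and radius
\[
\varrho=e^{-C_1R}\sqrt{t/(1+E)} .
\]
The Sobolev inequality on this ball gives, for every smooth $w$,
\begin{equation}\label{sobolev}
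\big|\partial_z^\alpha[w(\theta_t+D_tz)]\big|\le Ce^{-E}\sum_{j=0}^N\varrho^{j-N/2}\|w\|_{|\alpha|+j,t}.
\end{equation}
For $w=p_t$ the right-hand side is at most $Ce^{-E+CR}\,t^{-(n^2d+|\alpha|)/2}(1+E)^{(N+|\alpha|)/2}$. Since $\partial_y^\alpha=t^{-(g(\alpha)-|\alpha|)/2}\partial_z^\alpha$, this is the required estimate.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}(i)]
We have $|b|\le C|z|$, $|V|\le C(1+|z|)^\beta$ and $r(1+r)^{-\beta}\le F_\beta(r)$. Hence $\frac d{ds}F_\beta(|\varphi_s|)\le CF_\beta(|\varphi_s|)+C|k_s|$, and so $F_\beta(|z|)^2\le CS_t(z)$. Take $z=\sqrt t\,\bar y$, and note that the right-hand side of \eqref{upper} is at most $C_\alpha t^{-(g(\alpha)+n^2d)/2}e^{-I/2}$.
\end{proof}

\section{Short-time expansion}\label{sec:short}

\begin{proof}[Proof of Theorem \ref{expansion}]
The assertions on $S_t$ and $a_j$ are contained in Lemmas \ref{cost}(2), \ref{local} and \ref{parametrix}. Let $t\le t_0$ and $S_t(z)\le c_0$. Take $t_1=t$ and $E=S_t(z)/t$, so that $R\le C$ and $\varrho\ge ct$. Apply \eqref{sobolev} to $w=p_t-q_t$ and use \eqref{duhamel}. For any prescribed $M$, if the order of the parametrix is large enough, we obtain
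\[
\big|\partial_z^\alpha[(p_t-q_t)(\theta_t+D_tz)]\big|\le Ct^Me^{-S_t(z)/t}.
\]
Each derivative of $e^{S_t/t}$ costs at most a factor $C/t$. Terms $t^ja_j$ with $j>\ell$ are $O(t^{\ell+1})$ with all their derivatives. This proves \eqref{exp}.

After decreasing $t_0$, \eqref{exp} and \eqref{a0} give, for $t\le t_0$ and $tI_t(y)\le c_0$,
\begin{equation}\label{leading}
p_t(\xi,y)=\big((2\pi)^N\det\Gamma\big)^{-1/2}\,t^{-n^2d/2}\,e^{-I_t(y)+O(t+|z|)}.
\end{equation}
Inserting \eqref{taylor} with $z=\sqrt t\,\bar y$ gives \eqref{clt}.
\end{proof}

\section{Lower bound for the heat kernel}\label{sec:lower}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
Let $y=\theta_t+D_tz$ with $E=I_t(y)<\infty$, and let $k$ be a minimizer for $S_t(z)$. Thus $\|k\|=R=\sqrt{2tE}$. Take $\tau$ and $t_1$ from \eqref{tau}. Since $p_{t_1}\in C_c^\infty$, the function $w(s,u)=p_{ts}(\xi,\theta_{ts}+D_tu)$ is a smooth solution of \eqref{FP} for $s\in[\tau,1]$. Put
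\[
u_*=\Psi^k_{0,\tau}(0),\qquad G(u)=tI_{t_1}(\theta_{t_1}+D_tu)=\tau^{-1}S_{t_1}(D_\tau^{-1}u).
\]
Then $G(u_*)=\frac12\int_0^\tau|k|^2$, so $\tau G(u_*)\le c_0/2$. By Lemma \ref{cost}(2), $\tau G\le c_0$ on a ball $\{|u-u_*|\le c\tau^{n-1}\}$. On this ball each derivative of $G$ is bounded by $Ce^{CR}$, by Lemma \ref{local}. Also, by \eqref{leading},
\begin{equation}\label{start}
w(\tau,u)\ge ct^{-n^2d/2}e^{-G(u)/t}.
\end{equation}

We pass to coordinates which move with the controlled flow $\Psi_s=\Psi^k_{\tau,s}$. Set
\[
U_i(s,u)=J\Psi_s(u)^{-1}V_i(s,\Psi_s(u)).
\]
The restriction of $k$ to $[\tau,1]$ minimizes
\[
\tilde k\ \mapsto\ G\big((\Psi^{\tilde k}_{\tau,1})^{-1}(z)\big)+\frac12\int_\tau^1|\tilde k_s|^2ds .
\]
At $\tilde k=k$, the derivative of $(\Psi^{\tilde k}_{\tau,1})^{-1}(z)$ in a direction $\zeta$ is $-\sum_i\int_\tau^1U_i(s,u_*)\zeta^i_s\,ds$. Therefore
\begin{equation}\label{lagrange}
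k^i_s=(U_iG)(s,u_*),\qquad\tau\le s\le1 .
\end{equation}

Define
\[
v(s,u)=w(s,\Psi_s(u))\exp\Big(\frac{G(u)}t+\frac1{2t}\int_\tau^s|k|^2\Big).
\]
The function $\hat w=w(s,\Psi_s(u))$ solves $\partial_s\hat w=\frac t2\sum_i(U_i+\delta_i)^2\hat w+\sum_ik^iU_i\hat w-\delta_0\hat w$, where the $\delta$'s are evaluated at $(s,\Psi_s(u))$. Conjugating by the exponential gives
\begin{align*}
\partial_sv&=\frac t2\sum_iU_i^2v+\sum_i(k^i-U_iG+t\delta_i)\,U_iv+\omega v,\\
\omega&=\sum_i\Big[\frac{(k^i-U_iG)^2}{2t}+\frac t2(U_i\delta_i+\delta_i^2)-\frac12U_i^2G-\delta_iU_iG\Big]-\delta_0 .
\end{align*}
The only term of $\omega$ which is singular in $t$ is non-negative. So $\omega\ge-Ce^{CR}$ on the ball.

Substitute $u=u_*+\sqrt t\,x$. Then $\sqrt t\,U_i$ becomes the vector field $U_i(s,u_*+\sqrt t\,x)\cdot\nabla_x$. Its coefficient in the first order term is
\[
\beta_i=t^{-1/2}(k^i-U_iG+t\delta_i),
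\]
and \eqref{lagrange} gives $|\beta_i|\le Ce^{CR}(1+|x|)$. The fields $U_i$ and their space derivatives are bounded by $Ce^{CR}$, by Lemma \ref{endpoint}. Moreover,
\[
\partial_sU_i=(J\Psi_s)^{-1}\big(\partial_sV_i+[\,b+Vk_s,V_i\,]\big)\circ\Psi_s .
\]
By $(H_3)$ and Lemma \ref{cost}(1), this field and its first space derivatives are continuous and bounded by $Ce^{CR}$.

Hence Lemma \ref{tube} applies on $[\tau,1]$ with $M=Ce^{CR}$, chosen so large that $\{|x|\le1/M\}$ lies in the ball above. Together with \eqref{start}, it gives
\[
p_t(\xi,y)\,e^{I_t(y)}=v(1,u_*)\ge ct^{-n^2d/2}\exp(-Ce^{CR}).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}(ii)]
One inequality is immediate from \eqref{upper}. For the other we bound the term $e^{C\sqrt{tI}}$ in \eqref{lower}. It is bounded if $tI\le1$. If $1<tI\le c\log^2(1/t)$ and $C\sqrt c\le1/2$, it is at most $t^{-1/2}\le\sqrt I$.
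\end{proof}

\section{Optimality of the bounds}\label{sec:opt}

\begin{proof}[Proof of Theorem \ref{opt}(i)]
We take $d=1$ and construct a point which is reached by an $n$-parameter family of optimal paths. For general $d$ one takes independent copies. Costs then add, densities multiply, and the function $\Lambda$ below is replaced by its tensor power.

\emph{The system.} We first allow coefficients which are piecewise smooth in time. Put $s_*=2n+1$, $\ve^2=t/s_*$, $\xi=0$, and
\[
\sigma(r,x)=\varsigma(r/\ve^2,x_1),\quad B_1=0,\quad B_2(r,x)=\beta(r/\ve^2,x_1),\quad B_j=x_{j-1}\ \ (j\ge3).
\]
Then $Z_s=X^1_{\ve^2s}$ solves $dZ=\ve\varsigma(s,Z)\circ d\tilde W$ for a Brownian motion $\tilde W$. Also $D_{\ve^2}^{-1}X_t=(Z_{s_*},Z')$, where
\[
Z'=\int_0^{s_*}\mathsf k(s)\beta(s,Z_s)\,ds,\qquad \mathsf k(s)=\Big(\frac{(s_*-s)^j}{j!}\Big)_{j=0}^{n-2}.
\]
If $n=1$, everything concerning $Z'$ is omitted.

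Let $H_0(u)=u$ on $(1,\infty)$. Choose successively increasing diffeomorphisms $H_1,\dots,H_n$ from $(1,\infty)$ onto $\R$, each equal to $\log(u-1)$ plus a constant near either end, such that
\[
H_l^2+H_{l+1}^2\ge4,\quad\text{with equality on a non-trivial interval}\qquad(0\le l<n).
\]
To do so, let the curve $(H_l,H_{l+1})$ pass below the centred disc of radius $2$ and follow an arc of its boundary in the fourth quadrant. Put $G_l=H_l/\sqrt2$ for $1\le l<n$, and $G_n=H_n$.

For $s\le1$ take $\varsigma=1$ and $\beta(s,u)=u$. This interval contributes $Z_1\mathsf v+\ve\Sigma\mathsf g$ to $Z'$. Here $\mathsf v$ is a fixed vector, $\Sigma$ is a fixed invertible matrix, and $\mathsf g$ is a standard Gaussian vector independent of $Z_1$. For $s>1$ and $u>1$ we take:
\begin{itemize}
\item on $(2l+1,2l+2]$, $0\le l<n$: $\varsigma=0$ and $\beta(s,u)=\mathsf k(s)^T\big(\int_{2l+1}^{2l+2}\mathsf k\mathsf k^T\big)^{-1}\omega_l(u)$, with functions $\omega_l\in C_c^\infty((1,\infty);\R^{n-1})$ chosen below;
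\item on $(2l,2l+1]$, $1\le l\le n$: $\varsigma=1/G_l'$ and $\beta=0$.
\end{itemize}
Extend these functions smoothly to $u\le1$, with bounded derivatives, so that $\varsigma=1$ and $\beta=u$ near $u=0$.

\emph{Density and cost.} After time $1$ the process $Z$ cannot cross the level $1$, where $\varsigma$ vanishes. On $\{Z_{s_*}>1\}$ put $u_l=Z_{2l+1}$. An interval of the first kind leaves $Z$ fixed and adds $\omega_l(u_l)$ to $Z'$. Across an interval of the second kind, $G_l(u_l)-G_l(u_{l-1})$ is $\ve$ times the increment of $\tilde W$. So at $z=(z_1,z')$, $z_1>1$, the density of $(Z_{s_*},Z')$ and the corresponding cost are
\[
\tilde p(z)=\frac c{\ve^{2n}}\int_{(1,\infty)^n}e^{-F(u,z)/2\ve^2}\prod_{l=1}^nG_l'(u_l)\,du_0\cdots du_{n-1},\qquad I=\frac{\min_uF(u,z)}{2\ve^2},
\]
where $u_n=z_1$ and
\[
F(u,z)=u_0^2+\sum_{l=1}^n\big(G_l(u_l)-G_l(u_{l-1})\big)^2+\Big|\Sigma^{-1}\Big(z'-u_0\mathsf v-\sum_{l<n}\omega_l(u_l)\Big)\Big|^2 .
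\]
The formula for $I$ holds because the $2n$ independent standard Gaussian variables involved correspond to orthonormal linear functionals of the control.

Let $z^*=(G_n^{-1}(0),0)$. There is a compact interval $\mathsf K\subset(1,\infty)$ such that the middle sum in $F$ exceeds $4n+1$ when $z$ is near $z^*$ and $u\notin\mathsf K^n$. We enlarge $\mathsf K$ so that it contains the intervals of equality above. Choose the $\omega_l$ so that, on $\mathsf K^n$,
\[
\Sigma^{-1}\Big(u_0\mathsf v+\sum_{l<n}\omega_l(u_l)\Big)=\big(G_l(u_l)+G_l(u_{l-1})\big)_{l=1}^{n-1}.
\]
The cross terms then cancel, and on $\mathsf K^n$
\[
F(u,z^*)=\sum_{l=0}^{n-1}\big(H_l(u_l)^2+H_{l+1}(u_l)^2\big).
\]
Thus $F(\cdot,z^*)$ attains its minimum $4n$ on a compact set $\mathsf Z$ of positive measure.

At $z=z^*+\ve^2w$, locally uniformly in $w$, we have $I=2n/\ve^2+O(1)$. By dominated convergence,
\begin{equation}\label{laplace}
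\ve^{2n}e^{2n/\ve^2}\tilde p(z^*+\ve^2w)\ \longrightarrow\ \Lambda(w)=c\int_{\mathsf Z}e^{-\pi(u)\cdot w}\prod_{l=1}^nG_l'(u_l)\,du,
\end{equation}
where
\[
\pi(u)=\tfrac12\nabla_zF(u,z^*)=-\Big(G_n'(z_1^*)G_n(u_{n-1}),\ \Sigma^{-T}\big(G_l(u_l)+G_l(u_{l-1})\big)_{l=1}^{n-1}\Big).
\]
From $\pi(u)$ one recovers $u_{n-1},\dots,u_0$ successively and smoothly. So $\Lambda$ is the Laplace transform of a non-zero, absolutely continuous, compactly supported measure. Hence no derivative $\partial^\alpha\Lambda$ vanishes identically.

\emph{Conclusion.} Suppose that \eqref{upper} holds with a power $a<(n+|\alpha|)/2$. Extend $\varsigma$ and $\beta$ constantly in time outside $[0,s_*]$ and mollify them in $s$. This gives smooth systems which satisfy $(H_1)$ and $(H_2)$ with data independent of $t$ and of the mollifier. As the mollifier shrinks, their laws converge weakly. By Theorem \ref{main}(i), their densities converge locally uniformly with all derivatives. By Gronwall's lemma, their endpoint maps converge uniformly on bounded sets of controls, so the lower limit of their costs is at least $I$.

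The supposed bound is decreasing in $I$ for large $I$. For small $\ve$ it therefore holds for our system at $z^*+\ve^2w$, where it reads
\[
|\partial_z^\alpha\tilde p|\le C\ve^{-n-|\alpha|-2a}e^{-2n/\ve^2}.
\]
So the derivative $\partial_w^\alpha$ of the left-hand side of \eqref{laplace} is $O(\ve^{n+|\alpha|-2a})$, locally uniformly, and tends to $0$. This gives $\partial^\alpha\Lambda=0$, a contradiction.
\end{proof}

In the remaining two examples $dX^j=X^{j-1}dt$ and $X^j_0=0$ for $j\ge2$. We write $Y^1,\dots,Y^d$ for the coordinates of $X^1$. In both cases $\sigma(0,\xi)=\Id_d$, and $(H_1)$--$(H_3)$ clearly hold.

\begin{proof}[Proof of Theorem \ref{opt}(ii)]
Let $Y^1=e^{W^1}$, and $Y^i=W^i$ for $i\ge2$. The density of $Y^1_1$ at $e^{-a}$ is $(2\pi)^{-1/2}e^{a-a^2/2}$. Given $W^1_1=-a\le-1$, the path $W^1$ lies below a standard Brownian bridge. So, with conditional probability at least $1/2$, the other coordinates of $X_1$ lie in a ball which does not depend on $a$. Hence, for almost every $a\ge1$, some point $y$ with first coordinate $e^{-a}$ satisfies $p_1(\xi,y)\ge ce^{a-a^2/2}$.

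The cost of this point is finite by \eqref{upper}, and $\sqrt{2I_1(y)}\ge a$. The claim follows because $a-a^2/2$ decreases on $[1,\infty)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{opt}(iii)]
Let $Y^i=W^i$ for $i\ne2$, and
\[
dY^2=(1-\cos Y^1)\,dt+Y^2\circ dW^2,\qquad Y^2_0=1 .
\]
A controlled path can keep $Y^1=0$ at no cost, while the diffusion cannot. We have
\begin{equation}\label{explicit}
Y^2_t=e^{W^2_t}+\int_0^te^{W_t^2-W_s^2}(1-\cos W^1_s)\,ds .
\end{equation}

First, for all $x\in\R$ and $\ve\in(0,1]$,
\begin{equation}\label{smallball}
\E\exp\Big(-\ve^{-2}\int_0^\ve\big(1-\cos(x+W^1_s)\big)ds\Big)\le e^{-c}.
\end{equation}
To prove this we may assume $x\in[0,\pi]$. The event that $\sqrt\ve\le W^1_s\le2\sqrt\ve$ on $[\ve/2,\ve]$ has a positive probability independent of $\ve$. On this event the integral is at least $\ve^2/6$, and \eqref{smallball} follows.

Split $[t-1/m,t]$ into $m$ intervals of length $\ve=m^{-2}$. By the Markov property and \eqref{smallball},
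\[
\PR\Big(\int_{t-1/m}^t(1-\cos W^1_s)\,ds\le2e\,m^{-4}\Big)\le Ce^{-cm}.
\]
Also, $W^2_t-W^2_s\ge-1$ throughout $[t-1/m,t]$, except on an event of probability at most $2e^{-m/2}$. By \eqref{explicit},
\begin{equation}\label{tiny}
\PR(Y^2_t\le2m^{-4})\le Ce^{-cm}.
\end{equation}

Now take the constant control whose second coordinate is $-4t^{-1}\log m$ and whose other coordinates vanish. It reaches a point with second coordinate $m^{-4}$ and $\sqrt{2tI}\le4\log m$. By Lemma \ref{cost}(2), on a ball of radius $cm^{-C}$ around this point, in the variable $z$, we have $\sqrt{2tI}\le4\log m+1$ and the second coordinate is at most $2m^{-4}$. Since $t\ge1/m$, this set has Lebesgue measure at least $cm^{-C}$ in the variable $y$. By \eqref{tiny}, it contains a point with $p_t(\xi,y)\le Cm^Ce^{-cm}\le Ce^{-cm/2}$.

Finally, the analogue of \eqref{explicit} for controlled paths shows that the second coordinate of $\phi^h_t$ is at least $\exp(-\sqrt t\,\|h\|_{L^2})$. Hence $\sqrt{2tI_t(y)}\ge4\log m-\log2$.
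\end{proof}

\appendix
\section{A lower bound for supersolutions in a tube}

No non-degeneracy is assumed in the following lemma.

\begin{lemma}\label{tube}
Let $M\ge2$, $0<s_0\le1$ and $\mathcal C=[0,s_0]\times\{x\in\R^N:|x|\le1/M\}$. Let $U_1,\dots,U_d$ be vector fields and $\beta_1,\dots,\beta_d$ functions. Suppose that $\beta_i$, $\partial_x^\alpha U_i$ for $|\alpha|\le3$, and $\partial_s\partial_x^\alpha U_i$ for $|\alpha|\le1$ are continuous and bounded by $M$ on $\mathcal C$. If $v\in C^{1,2}(\mathcal C)$ is non-negative and
\[
\partial_sv\ge\frac12\sum_iU_i^2v+\sum_i\beta_iU_iv-Mv,
\]
then
\[
v(s_0,0)\ge e^{-CM^{20}}\min_{|x|\le1/M}v(0,x),
\]
where $C$ depends only on $N$ and $d$.
\end{lemma}

\begin{proof}
At time $r$, all coefficients are evaluated at $s=s_0-r$. For $\Lambda\ge1$ consider
\[
dO=-\Lambda O\,dr+dW,\qquad dx=\sum_iU_i(x)\circ dO^i,\qquad O_0=0,\quad x_0=0 .
\]
Let $\zeta$ be the minimum of $s_0$ and the first time at which $|x_r|=1/M$.

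We first show that $x$ stays small when $\Lambda$ is large. Put $U_{ij}=(JU_i)U_j$ and $\mathcal Y_l=U_l\cdot\nabla_x+\partial_{o_l}$, and use the perturbed test function
\[
F(r,x,o)=x-\sum_iU_io_i+\frac12\sum_{i,j}U_{ij}o_io_j .
\]
It satisfies
\[
\mathcal Y_lF=\frac12\sum_i(U_{li}-U_{il})o_i+\frac12\sum_{i,j}(JU_{ij})U_l\,o_io_j .
\]
By antisymmetry, the first sum does not involve $o_l$ and does not contribute to $\sum_lo_l\mathcal Y_lF$. It\^o's formula reads
\[
dF(r,x_r,O_r)=\Big(\partial_rF+\frac12\sum_l\mathcal Y_l^2F-\Lambda\sum_lO^l\mathcal Y_lF\Big)dr+\sum_l\mathcal Y_lF\,dW^l,
\]
and all its coefficients are therefore bounded by $CM^4(|O|+|O|^2+\Lambda|O|^3)$. Since $\E|O_r|^p\le C_p\Lambda^{-p/2}$, Doob's inequality gives $\E\sup_{r\le\zeta}|F|\le CM^4\Lambda^{-1/2}$. Similarly, $d|O|^4\le C|O|^2dr+4|O|^2O\cdot dW$ gives $\E\sup_{r\le1}|O_r|^4\le C/\Lambda$. Consequently
\[
\E\sup_{r\le\zeta}|x_r|\le C_2M^4\Lambda^{-1/4}
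\]
for some $C_2\ge1$. With $\Lambda=(4C_2M^5)^4$, Markov's inequality gives $\PR(\zeta<s_0)\le1/4$.

Next put $\nu=\beta+\Lambda O$ and
\[
\mathcal Z_r=\exp\Big(\int_0^r\nu\cdot dW-\frac12\int_0^r|\nu|^2\Big).
\]
The process $v(s_0-r,x_r)$ has martingale part $\sum_i\int U_iv\,dW^i$ and drift at most $Mv-\sum_i\nu_iU_iv$. So $e^{-Mr}\mathcal Z_r\,v(s_0-r,x_r)$, stopped at $\zeta$, is a non-negative local supermartingale, and hence a supermartingale. Thus
\[
v(s_0,0)\ge e^{-M}\,\E\big[\mathcal Z_\zeta\mathbf 1_{\{\zeta=s_0\}}\big]\min_{|x|\le1/M}v(0,x).
\]
Finally, $\E\int_0^\zeta|\nu|^2\le C(M^2+\Lambda)$, so $\E|\log\mathcal Z_\zeta|\le C_3\Lambda$. Hence $\mathcal Z_\zeta\ge e^{-4C_3\Lambda}$ with probability at least $3/4$, and the expectation above is at least $\frac12e^{-4C_3\Lambda}$.
\end{proof}

\end{document}
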